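\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Cdb}{\mathbb{C}}
\newcommand{\Rdb}{\mathbb{R}}
\newcommand{\Zdb}{\mathbb{Z}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[$H^\infty$ functional calculus and square function estimates]
{A short proof of Le Merdy's equivalence between $H^\infty$ functional calculus and square function estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Le Merdy says that the negative generator $A$ of a bounded analytic semigroup on $L^p(\Omega)$, $1<p<\infty$, has a bounded $H^\infty$ functional calculus of angle $<\frac{\pi}{2}$ exactly when $A$ and $A^*$ satisfy square function estimates. We give an elementary proof which does not use $R$-boundedness. Euler's integral for the Gamma function shows that the imaginary powers $A^{is}$ are $o(e^{\pi\vert s\vert/2})$, and the group law then forces their exponential type to be less than $\frac{\pi}{2}$. The argument needs only the integrability of $t\mapsto\langle Ae^{-tA}x,y\rangle$ and works on every Banach space.
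\end{abstract}

\maketitle

\section{Introduction}

Consider a measure space $(\Omega,\mu)$, an exponent $1<p<\infty$ with conjugate $p'$, and a bounded analytic semigroup $T_t=e^{-tA}$ on $L^p(\Omega)$. The square function of order $\alpha>0$ of an element $x\in L^p(\Omega)$ is
$$
\norm{x}_{A,\alpha}=\Bignorm{\Bigl(\int_0^\infty t^{2\alpha-1}\vert A^{\alpha}T_tx\vert^2\,dt\Bigr)^{\frac12}}_{p}.
$$
Following work of McIntosh \cite{MI} and of Cowling, Doust, McIntosh and Yagi \cite{CDMY}, Le Merdy \cite{LM} identified the property of the functional calculus of $A$ that corresponds to estimates for these quantities. This note gives a short and self-contained proof of his theorem.

\bigskip
We first fix the terminology, for which \cite{H} is a general reference. Write $\Sigma_\theta=\{z\neq0:\vert{\rm Arg}(z)\vert<\theta\}$. A closed and densely defined operator $A$ on a complex Banach space $X$ is sectorial of type $\omega$ when $\sigma(A)\subset\overline{\Sigma_\omega}$ and $z(z-A)^{-1}$ is bounded outside $\overline{\Sigma_\theta}$ for each $\theta\in(\omega,\pi)$. This holds for some $\omega<\frac\pi2$ precisely when $-A$ generates a bounded analytic semigroup. We write $H^\infty(\Sigma_\theta)$ for the bounded analytic functions on $\Sigma_\theta$, with supremum norm $\norm{\cdot}_{\infty,\theta}$, and $H_0^\infty(\Sigma_\theta)$ for those which are $O(\min\{\vert z\vert^{\varepsilon},\vert z\vert^{-\varepsilon}\})$ for some $\varepsilon>0$. For $\omega<\gamma<\theta$ and $f\in H_0^\infty(\Sigma_\theta)$ one sets
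\begin{equation}\label{Cauchy}
f(A)=\frac1{2\pi i}\int_{\partial\Sigma_\gamma}f(z)(z-A)^{-1}\,dz.
\end{equation}
This operator is independent of $\gamma$, and $f\mapsto f(A)$ is multiplicative. If $\theta<\frac\pi2$ and $\alpha,t>0$, the function $z^\alpha e^{-tz}$ is sent to $A^\alpha T_t$. We say that $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus if $\norm{f(A)}\lesssim\norm{f}_{\infty,\theta}$ for $f\in H_0^\infty(\Sigma_\theta)$. Here and below, $\lesssim$ hides a constant independent of the function or vector being estimated.

\bigskip
On $L^p(\Omega)$, it was shown in \cite{CDMY} that a bounded calculus of angle $<\frac\pi2$ gives square function estimates for $A$ and $A^*$, and that these estimates give back a bounded calculus of every angle $>\frac\pi2$. Le Merdy closed the gap between the two angles.

\begin{theorem}[{\cite[Thm.~1.1]{LM}}]\label{Main}
Suppose that $-A$ generates a bounded analytic semigroup on $L^p(\Omega)$, where $1<p<\infty$. Then the two conditions below are equivalent.
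\begin{itemize}
\item[(i)] $\norm{x}_{A,\frac12}\lesssim\norm{x}_p$ for $x\in L^p(\Omega)$, and $\norm{y}_{A^*,\frac12}\lesssim\norm{y}_{p'}$ for $y\in L^{p'}(\Omega)$.
\item[(ii)] $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus for some $\theta\in(0,\frac\pi2)$.
\end{itemize}
\end{theorem}

The proof of `(i)$\,\Rightarrow\,$(ii)' in \cite{LM} uses tensor extensions to obtain square function estimates of orders $1$ and $\frac32$, and deduces that the sets $\{T_t\}$ and $\{tAT_t\}$ are $R$-bounded. It then appeals to three theorems: Weis's characterization of $R$-sectoriality \cite{W}, the result of \cite{CDMY} for angles $>\frac\pi2$, and the Kalton--Weis theorem on reduction of the angle \cite{KW}. For versions on spaces with property $(\alpha)$ and for discrete analogues, see \cite[Thm.~10.4.28]{HNVW} and \cite{LM2,Ha}. The recent preprint \cite[Section 5]{N} dispenses with property $(\alpha)$ and with the analyticity assumption, by way of Gaussian square functions and almost $\gamma$-sectoriality.\footnote{This description is based on excerpts of \cite{N}; its full text was not available to us.}

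The proof of `(i)$\,\Rightarrow\,$(ii)' given here involves no random sums, no tensor extensions and none of those three theorems. It uses (i) once, to obtain the weak estimate
\begin{equation}\label{Weak}
\int_0^\infty\vert\langle AT_tx,y\rangle\vert\,dt\leq K\norm{x}\norm{y},\qquad x\in X,\ y\in X^*.
\end{equation}
Formally $\Gamma(1-is)A^{is}=\int_0^\infty t^{-is}AT_t\,dt$, so \eqref{Weak} gives
$$
\norm{A^{is}}\leq\frac{K}{\vert\Gamma(1-is)\vert}\leq\frac{K}{\sqrt{2\pi\vert s\vert}}\,e^{\frac\pi2\vert s\vert}.
$$
The factor in front of the exponential is eventually less than $1$. Since $(A^{is})_{s\in\Rdb}$ is a group, its exponential type is therefore less than $\frac\pi2$. Mellin inversion carries this gain over to arbitrary bounded analytic functions.

The ingredients are classical. Weak estimates such as \eqref{Weak} were related to functional calculus in \cite{BdL} and \cite[Section 4]{CDMY}; see also \cite{DKP}, where \eqref{Weak} is used to reach the angles $>\frac\pi2$. The Gamma function bound for imaginary powers goes back to Stein \cite[Chap.~IV]{S}. The passage from imaginary powers to general functions follows the method of Cowling \cite{C} and, more closely, of Meda \cite{M}. That the growth of $A^{is}$ controls the angle of a bounded calculus is known from \cite[Thm.~5.4]{CDMY}, although we do not invoke that result. What we add is the observation that Stein's bound improves itself through the group law, and that this alone accounts for the strict inequality in Theorem \ref{Main}.

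Section 2 contains a scalar integral formula and, for completeness, a proof of `(ii)$\,\Rightarrow\,$(i)'. Section 3 proves `(i)$\,\Rightarrow\,$(ii)', and Section 4 records some by-products.

\section{Preparatory results}

In this section $0<\omega<\gamma<\theta<\frac\pi2$ and $A$ is sectorial of type $\omega$. We will often use that
\begin{equation}\label{Elem}
\vert z^{is}\vert\leq e^{\vert s\,{\rm Arg}(z)\vert}
\qquad\hbox{and}\qquad
\int_0^\infty\vert ze^{-tz}\vert\,dt\leq\frac1{\cos\theta}
\end{equation}
for $z\in\Sigma_\theta$ and $s\in\Rdb$.

Suppose that $f(z)=\int f_\lambda(z)\,d\lambda$, where $f$ and the $f_\lambda$ belong to $H_0^\infty(\Sigma_\theta)$ and $f_\lambda(z)$ is jointly continuous. Fubini's theorem applied to \eqref{Cauchy} gives the substitution rule
\begin{equation}\label{Fubini}
\int_{\partial\Sigma_\gamma}\int\vert f_\lambda(z)\vert\,d\lambda\,\frac{\vert dz\vert}{\vert z\vert}<\infty
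\quad\Longrightarrow\quad
f(A)=\int f_\lambda(A)\,d\lambda.
\end{equation}

The next lemma is a form of the decomposition used in \cite{M}.

\begin{lemma}\label{Mellin}
Every $f\in H^\infty(\Sigma_\theta)$ can be written as
\begin{equation}\label{Rep}
f(z)=\int_{\Rdb}\int_0^\infty b(s,t)\,z^{is}\,ze^{-tz}\,dt\,ds,\qquad z\in\Sigma_\theta,
\end{equation}
where $b$ is continuous and
\begin{equation}\label{Decay}
\vert b(s,t)\vert\leq\frac{2\norm{f}_{\infty,\theta}}{\pi\cos\theta}\,e^{-\theta\vert s\vert},\qquad s\in\Rdb,\ t>0.
\end{equation}
\end{lemma}

\begin{proof}
Put
$$
F_t(z)=4tze^{-tz}f(z)
\qquad\hbox{and}\qquad
b(s,t)=\frac1{2\pi}\int_0^\infty F_t(r)\,r^{-is}\,\frac{dr}r.
$$
The function $b$ is continuous by dominated convergence. Since $F_t\in H_0^\infty(\Sigma_\theta)$, Cauchy's theorem lets us move the integral to any ray of argument $\phi\in(-\theta,\theta)$. Hence
$$
\vert b(s,t)\vert\leq\frac{2\norm{f}_{\infty,\theta}}{\pi}\,e^{s\phi}\int_0^\infty te^{-tr\cos\phi}\,dr
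=\frac{2\norm{f}_{\infty,\theta}}{\pi\cos\phi}\,e^{s\phi},
$$
and \eqref{Decay} follows on letting $\phi\to\pm\theta$. Fourier inversion in the variable $\log r$ now gives $F_t(z)=\int_{\Rdb}b(s,t)z^{is}\,ds$ for $z>0$. By \eqref{Elem} and \eqref{Decay} both sides are analytic on $\Sigma_\theta$, so they agree there. Finally $f(z)=\int_0^\infty F_t(z)ze^{-tz}\,dt$, because $\int_0^\infty4tz^2e^{-2tz}\,dt=1$. This proves \eqref{Rep}, the double integral being absolutely convergent by \eqref{Elem} and \eqref{Decay}.
\end{proof}

We next prove the older half of Theorem \ref{Main}, which is due to \cite{CDMY} and is not needed in Section 3. The device of choosing a basis with absolutely summable coefficients is borrowed from Haak and Haase \cite{HH}; see also \cite{Ha}.

\begin{proposition}\label{Converse}
If $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus on $L^p(\Omega)$, then $\norm{x}_{A,\frac12}\lesssim\norm{x}_p$.
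\end{proposition}

\begin{proof}
For integers $k\geq0$ and $z\in\Sigma_\theta$, let
$$
\varphi_k(z)=\int_1^2z^{\frac12}e^{-tz}\cos(k\pi t)\,dt
=z^{\frac32}\,\frac{(-1)^ke^{-z}-e^{-2z}}{z^2+k^2\pi^2}.
$$
Use the first expression when $k=0$. When $k\geq1$, use the second one together with $\vert z\pm ik\pi\vert\geq k\pi\cos\theta$. This gives
$\vert\varphi_k(z)\vert\leq C_\theta(1+k)^{-2}\min\{\vert z\vert^{\frac12},\vert z\vert^{-\frac12}\}$, and therefore
\begin{equation}\label{Sum}
\sup_{z\in\Sigma_\theta}\ \sum_{j\in\Zdb}\sum_{k\geq0}\vert\varphi_k(2^jz)\vert<\infty.
\end{equation}
By \eqref{Fubini}, $\varphi_k(2^jA)x=\int_1^2 2^{j/2}A^{\frac12}T_{2^jt}x\,\cos(k\pi t)\,dt$. Parseval's identity for the cosine system on $[1,2]$ holds for every integrable function, both sides being possibly infinite. Applying it at almost every point of $\Omega$ and summing over $j$, we get
$$
\int_0^\infty\vert A^{\frac12}T_tx\vert^2\,dt\leq2\sum_{j,k}\vert\varphi_k(2^jA)x\vert^2.
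$$
For a finite set $E$ of pairs $(j,k)$, Khintchine's inequality, the bounded calculus and \eqref{Sum} yield
$$
\Bignorm{\Bigl(\sum_{E}\vert\varphi_k(2^jA)x\vert^2\Bigr)^{\frac12}}_p
\lesssim\max_{\varepsilon_{jk}=\pm1}\Bignorm{\sum_{E}\varepsilon_{jk}\varphi_k(2^jA)x}_p
\lesssim\norm{x}_p,
$$
with constants independent of $E$. Monotone convergence finishes the proof.
\end{proof}

Since $f(A^*)=f(A)^*$, the proposition also applies to $A^*$ on $L^{p'}(\Omega)$. Thus (ii) implies (i).

\section{The weak estimate implies a calculus of angle less than $\frac\pi2$}

The substance of Theorem \ref{Main} lies in the following statement.

\begin{theorem}\label{Main2}
Let $A$ be sectorial of type $\omega<\frac\pi2$ on a Banach space $X$, and suppose that \eqref{Weak} holds for some $K>0$. Then $A$ has a bounded $H^\infty(\Sigma_\theta)$ functional calculus for some $\theta<\frac\pi2$.
\end{theorem}

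On $X=L^p(\Omega)$, the Cauchy--Schwarz inequality in $t$ and H\"older's inequality on $\Omega$ give
\begin{equation}\label{CS}
\begin{split}
\int_0^\infty\vert\langle AT_tx,y\rangle\vert\,dt
&=2\int_0^\infty\vert\langle A^{\frac12}T_tx,A^{*\frac12}T_t^*y\rangle\vert\,dt\\
&\leq2\norm{x}_{A,\frac12}\norm{y}_{A^*,\frac12}.
\end{split}
\end{equation}
So (i) implies \eqref{Weak}, and Theorem \ref{Main2} completes the proof of Theorem \ref{Main}.

\begin{proof}[Proof of Theorem \ref{Main2}]
By the reflection formula for the Gamma function,
$$
m(s):=\frac K{\vert\Gamma(1-is)\vert}=K\Bigl(\frac{\sinh\pi s}{\pi s}\Bigr)^{\frac12},\qquad s\in\Rdb.
$$
This is an increasing function of $\vert s\vert$, and it is $o(e^{\pi\vert s\vert/2})$ at infinity. Choose $a>0$ with $m(a)<e^{\pi a/2}$, and then angles $\nu,\theta$ such that
\begin{equation}\label{Choice}
m(a)\leq e^{\nu a}\qquad\hbox{and}\qquad\omega<\nu<\theta<\frac\pi2.
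\end{equation}
We show that $\theta$ has the required property. To avoid defining $A^{is}$, we fix $g\in H_0^\infty(\Sigma_\theta)$ and work with the functions $g_s(z)=z^{is}g(z)$, which also belong to $H_0^\infty(\Sigma_\theta)$.

\smallskip
We first estimate $g_s(A)$. Multiply Euler's formula
$$
\Gamma(1-is)\,z^{is}=\int_0^\infty t^{-is}\,ze^{-tz}\,dt,\qquad{\rm Re}(z)>0,
$$
by $g(z)$. In view of \eqref{Elem}, the rule \eqref{Fubini} applies and gives
$$
\Gamma(1-is)\,g_s(A)=\int_0^\infty t^{-is}AT_t\,g(A)\,dt.
$$
Hence, by \eqref{Weak},
\begin{equation}\label{One}
\norm{g_s(A)}\leq m(s)\norm{g(A)},\qquad s\in\Rdb,\ g\in H_0^\infty(\Sigma_\theta).
\end{equation}
Given $s$, let $n$ be the integer with $\vert s\vert<na\leq\vert s\vert+a$. Apply \eqref{One}, with $s/n$ in place of $s$, to each of the functions $g_{ks/n}$, $0\leq k<n$. Since $m(s/n)\leq m(a)\leq e^{\nu a}$, we obtain
\begin{equation}\label{Type}
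\norm{g_s(A)}\leq e^{\nu an}\norm{g(A)}\leq e^{\nu a}e^{\nu\vert s\vert}\norm{g(A)}.
\end{equation}

\smallskip
Now take $f\in H_0^\infty(\Sigma_\theta)$ and multiply \eqref{Rep} by $g(z)$. For $\omega<\gamma<\theta$ and $z\in\partial\Sigma_\gamma$, the double integral of the modulus of the integrand is at most a constant times $\vert g(z)\vert$, by \eqref{Elem} and \eqref{Decay}. So \eqref{Fubini} gives
$$
(fg)(A)=\int_{\Rdb}\int_0^\infty b(s,t)\,AT_t\,g_s(A)\,dt\,ds.
$$
Using \eqref{Weak} for the inner integral, and then \eqref{Decay} and \eqref{Type}, we find
\begin{equation}\label{Final}
\begin{split}
\norm{(fg)(A)}&\leq K\int_{\Rdb}\,\sup_{t>0}\vert b(s,t)\vert\,\norm{g_s(A)}\,ds\\
&\leq\frac{4Ke^{\nu a}}{\pi(\theta-\nu)\cos\theta}\,\norm{f}_{\infty,\theta}\norm{g(A)}.
\end{split}
\end{equation}

\smallskip
It remains to remove $g$. For $N>1$, take
$$
g(z)=e^{-z/N}-e^{-Nz}=\int_{1/N}^Nze^{-tz}\,dt.
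$$
Then $\norm{g(A)}\leq K$ by \eqref{Fubini} and \eqref{Weak}. Moreover $\vert g\vert\leq2$ and $g\to1$ pointwise as $N\to\infty$, so $(fg)(A)\to f(A)$ by dominated convergence in \eqref{Cauchy}. Thus \eqref{Final} yields $\norm{f(A)}\lesssim\norm{f}_{\infty,\theta}$.
\end{proof}

\section{Concluding remarks}

\noindent
{\it 4.1 An explicit angle.}
We have $m(a)\leq K(2\pi a)^{-\frac12}e^{\pi a/2}$, so the choice $a=eK^2/(2\pi)$ gives $m(a)\leq e^{(\pi a-1)/2}$. By \eqref{Choice}, the conclusion of Theorem \ref{Main2} therefore holds whenever
$$
\max\Bigl\{\omega,\ \frac\pi2-\frac\pi{eK^2}\Bigr\}<\theta<\frac\pi2.
$$
In Theorem \ref{Main} one may take $K=2CC_*$, where $C$ and $C_*$ are the two constants in (i).

\smallskip
\noindent
{\it 4.2 Square functions of other orders.}
Suppose that $\norm{x}_{A,\alpha}\lesssim\norm{x}_p$ and $\norm{y}_{A^*,\beta}\lesssim\norm{y}_{p'}$, and let $\delta=\alpha+\beta$. As in \eqref{CS}, we get \eqref{Weak} with $t^{\delta-1}A^\delta T_t$ in place of $AT_t$. Replace the kernel $ze^{-tz}$ by $t^{\delta-1}z^\delta e^{-tz}$ in \eqref{Rep} and in Section 3. In the proof of Lemma \ref{Mellin}, the constant $4$ in $F_t$ becomes $2^{\delta+1}/\Gamma(\delta+1)$. In Section 3, the function $m$ becomes
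$$
\frac K{\vert\Gamma(\delta-is)\vert}\sim\frac K{\sqrt{2\pi}}\,\vert s\vert^{\frac12-\delta}e^{\frac\pi2\vert s\vert},\qquad\vert s\vert\to\infty,
$$
and it still increases with $\vert s\vert$. So the same proof gives (ii) as soon as $\alpha+\beta>\frac12$. This includes the case $\alpha=\beta=1$ noted in \cite[Section 4.2]{LM}.

\smallskip
\noindent
{\it 4.3 General Banach spaces.}
The converse of Theorem \ref{Main2} is standard (compare \cite{BdL,CDMY}). Indeed, let $b$ be measurable and compactly supported in $(0,\infty)$, with $\vert b\vert\leq1$. The function $\int_0^\infty b(t)ze^{-tz}\,dt$ belongs to $H_0^\infty(\Sigma_\theta)$ and is bounded by $1/\cos\theta$. Applying the bounded calculus to it and taking the supremum over $b$ gives \eqref{Weak}. On any Banach space, then, \eqref{Weak} characterizes the bounded analytic semigroups whose negative generator has a bounded calculus of angle $<\frac\pi2$.

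Consequently `(i)$\,\Rightarrow\,$(ii)' holds for any notion of square function that satisfies the duality inequality \eqref{CS} up to a constant. Examples are the Gaussian square functions (see \cite{HNVW}, and compare \cite{N}) and the square functions of \cite{JLX} on noncommutative $L^p$-spaces, the case raised in \cite[Section 4.3]{LM}.

\end{document}
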